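\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{cor}[thm]{{\bf Corollary}}
\numberwithin{equation}{section}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Entropy vs volume by barycenters and flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, direct proofs of the two linear inequalities of Kin, Kojima and Takasawa between the entropy of a pseudo-Anosov map and the volume of its mapping torus, for closed and punctured surfaces alike. One Jacobian estimate gives $\vol\le 6.73\,|\chi|\,\ent$, which also contains their explicit bound for a punctured torus. The opposite inequality, under bounded geometry, comes from Ptolemy's inequality and a count of closed geodesics.
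\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $\Sigma=\Sigma_{g,p}$, where $g$ is the genus, $p$ is the number of punctures and $3g-3+p\ge1$. Two numbers measure the size of a pseudo-Anosov element $\phi$ of the mapping class group $\mathcal M(\Sigma)$. The first is the entropy $\ent(\phi)=\log\lambda$, where $\lambda$ is the dilatation. The second is the volume $\vol(\phi)$ of the hyperbolic structure on the mapping torus $\TT(\phi)$. Kin, Kojima and Takasawa \cite[Theorem 3.2]{KKT} proved that
\begin{equation}\label{eq:main}
 B\,\vol(\phi)\le\ent(\phi)\le C\,\vol(\phi).
\end{equation}
Here $B>0$ depends only on $\Sigma$, while $C$ depends also on a lower bound for the lengths of closed geodesics in $\TT(\phi)$. Their proof combines Brock's comparison of volume with Weil--Petersson translation distance \cite{Brock} and theorems of Minsky and Brock--Masur--Minsky on geodesics in Teichm\"uller space.

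Both inequalities have since been proved in other ways. Kojima and McShane \cite{KM} obtained $B=1/(3\pi|\chi(\Sigma)|)$ from renormalized volume and geometric inflexibility; see also Brock and Bromberg \cite{BB}. Rudd \cite{Rudd} recently improved their constant for closed surfaces by an argument with scalar curvature. For the right hand inequality on closed surfaces, Liu \cite{Liu} used Heegaard Floer homology to make $C$ independent of the genus. Franceschini, Frigerio, Pozzetti and Sisto \cite[Section 5]{FFPS} used bounded cohomology, under the hypothesis that $\phi$ is cobounded.

The aim of this note is to prove (\ref{eq:main}) in full, as {\bf Theorem \ref{thm:main}}, with none of these theories. The gain is in the proofs, and we do not claim the best known constants.

For the left hand inequality we map $\TT(\phi)$ onto itself by taking barycenters, and integrate the Jacobian. Apart from calculus and degree, this needs only uniformization and the Gauss--Bonnet formula. The barycenter method is due to Douady and Earle \cite{DE} and to Besson, Courtois and Gallot \cite{BCG}. Lemma \ref{lem:bar} is a variant of the Jacobian estimate of \cite{BCG} (compare \cite{Song}), and we prove it in full. Spreading a point out into a measure in order to bound a volume goes back to Gromov \cite{Gromov}. What we add is the choice of measure. It is a mixture of round bumps, one for each of several hyperbolic metrics on the fiber, and its derivative along the circle direction falls on the mixing weights alone. Thus we never have to estimate how the hyperbolic metric varies.

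For the right hand inequality we sweep through $\TT(\phi)$ by hyperbolic surfaces and count short closed geodesics. This is Brock's strategy in \cite{Brock}, which rests on the interpolation of surfaces by Thurston and Canary \cite{Canary}. Here the interpolation is reduced to Ptolemy's inequality. We also read the entropy directly from the intersection numbers of the short curves with an invariant foliation, so that no metric on Teichm\"uller space or on the pants graph enters.

The other two theorems of \cite{KKT} are recovered as well. {\bf Theorem \ref{thm:unbounded}} says that the right hand inequality fails in unbounded geometry; its short proof is a known one, included for completeness. {\bf Corollary \ref{cor:torus}} raises the bound on $\ent/\vol$ for a punctured torus from $0.1313$ to $0.1486$.

Section 2 collects the tools. Section 3 proves the inequalities, and Section 4 treats the punctured torus.

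\section{Preliminaries}

\subsection{Pseudo-Anosov maps and mapping tori}\label{sub:pA}

We refer to \cite{FLP,FM} for the following facts. Put $h=\ent(\phi)$ and let $\Phi$ be a pseudo-Anosov representative of $\phi$. Away from finitely many singular points, the invariant foliations give local coordinates $(x,y)$, unique up to sign and translation, in which $\Phi$ has derivative $\pm\,\mathrm{diag}(e^h,e^{-h})$. For each $s\in\RR$ the coordinates $e^sx+\sqrt{-1}\,e^{-s}y$ make $\Sigma$ a Riemann surface of finite type. Write its complete hyperbolic metric as
\[
 \sigma_s=\rho_s^2\,(e^{2s}dx^2+e^{-2s}dy^2).
\]
Then $\Phi^*\sigma_s=\sigma_{s+h}$, and the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
 \int_\Sigma\rho_s^2\,dx\,dy=2\pi|\chi(\Sigma)|.
\end{equation}

We realize $\TT(\phi)$ as the quotient of $\Sigma\times\RR$ by $(q,t+h)\sim(\Phi(q),t)$. As a hyperbolic manifold it is $\HH^3/G$. The subgroup $\Gamma=\pi_1(\Sigma)$ is normal in $G$, and $G/\Gamma\cong\ZZ$ acts on the conjugacy classes of $\Gamma$ by the powers of $\phi$. A nontrivial element of $\Gamma$ is parabolic if it is peripheral and loxodromic otherwise. We write $\ell(\gamma)$ for its translation length in $\HH^3$.

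\subsection{Barycenters}

Let $Y$ be a locally compact metric space with a Radon measure $m$, and let $J:Y\to\HH^3$ be continuous. Write $\|\cdot\|$ for the norm of $L^2(m)$, and put
\[
 b_w(z)=\log\cosh d(z,J(w))\qquad(w\in Y,\ z\in\HH^3).
\]
We consider continuous functions $f$ on $Y$ with compact support and $\|f\|>0$. A family of them is {\it continuous} if it is jointly continuous in $w$ and the parameters, and its supports stay locally in a compact set. It is {\it smooth} if all derivatives in the parameters are jointly continuous too.

\begin{lem}\label{lem:bar}
The function $z\mapsto\int f(w)^2\,b_w(z)\,dm(w)$ has a unique minimum point $\bary(f)$, which lies in every closed convex set containing $J(\mathrm{supp}\,f)$. It varies continuously in continuous families and smoothly in smooth families. For a smooth family with three parameters, $F=\bary(f)$ satisfies
\[
 |\det dF|\le 3\sqrt3\;\frac{\|\partial_1f\|\,\|\partial_2f\|\,\|\partial_3f\|}{\|f\|^3}.
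\]
\end{lem}

\begin{proof}
The Hessian of $\cosh d(\cdot,J(w))$ is the function itself times the identity $I$. So the Hessian of $b_w$ is $I-\nabla b_w\otimes\nabla b_w$, and $|\nabla b_w|=\tanh d<1$. Our function is therefore proper with Hessian $\|f\|^2(I-H)$, where
\[
 H=\|f\|^{-2}\int f^2\,\nabla b_w\otimes\nabla b_w\,dm,\qquad H\ge0,\qquad \mathrm{tr}\,H<1.
\]
This Hessian is positive definite, which gives a unique minimum and, by the implicit function theorem, its dependence on parameters. Nearest point projection to a closed convex set containing $J(\mathrm{supp}\,f)$ does not increase the function, so the minimum lies in that set.

Differentiating $\int f^2\,\nabla b_w(F)\,dm=0$ gives
\[
 \|f\|^2(I-H)\,\partial_kF=-2\int(\partial_kf)\,f\,\nabla b_w\,dm.
\]
Let $e_1,e_2,e_3$ be an orthonormal eigenbasis of $H$ at $F$, with eigenvalues $\kappa_i$. The three functions $f\langle\nabla b_w,e_i\rangle$ are orthogonal in $L^2(m)$ and have norms $\sqrt{\kappa_i}\,\|f\|$. By Bessel's inequality,
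\[
 (1-\kappa_i)\langle\partial_kF,e_i\rangle=\frac{2\sqrt{\kappa_i}}{\|f\|}\,c_{ik}
 \qquad\text{with}\qquad\sum_ic_{ik}^2\le\|\partial_kf\|^2.
\]
Hadamard's inequality gives $|\det(c_{ik})|\le\prod_k\|\partial_kf\|$, so it remains to check that
\[
 (1-\kappa_1)(1-\kappa_2)(1-\kappa_3)\ge\frac{8}{3\sqrt3}\sqrt{\kappa_1\kappa_2\kappa_3}.
\]
Increasing $\kappa_1$, we may assume that $\sum\kappa_i=1$. The elementary symmetric functions $s_2,s_3$ of the $\kappa_i$ then satisfy $s_2\ge9s_3$ and $s_2^2\ge3s_3$. The left side equals $s_2-s_3\ge\frac89s_2\ge\frac89\sqrt{3s_3}$, as required.
\end{proof}

\subsection{Lambda lengths}\label{sub:lambda}

We regard $\HH^n$ as the hyperboloid in $\RR^{n,1}$, so that $\cosh d(z,z')=-\langle z,z'\rangle$, and identify horoballs with future null vectors. The {\it lambda length} of two such vectors is $\sqrt{-\langle v,v'\rangle}$. For $v=r(1,\xi)$ and $v'=r'(1,\xi')$ it equals $\sqrt{rr'/2}\,|\xi-\xi'|$. Ptolemy's inequality in Euclidean space therefore shows that the lambda lengths of any four null vectors satisfy
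\begin{equation}\label{eq:ptolemy}
 \Lambda_{13}\Lambda_{24}\le\Lambda_{12}\Lambda_{34}+\Lambda_{23}\Lambda_{41}.
\end{equation}
Equality holds for the vertices of an ideal quadrilateral in $\HH^2$, taken in cyclic order.

Let $S$ be a punctured surface. A complete finite area hyperbolic structure $X$ on $S$, decorated with a horocycle at each puncture, assigns a lambda length $\Lambda_X(e)$ to each essential arc $e$ between punctures. We use three standard facts.
\begin{itemize}
\item[(1)] The lambda lengths of the edges of an ideal triangulation $\Delta$ give a homeomorphism from the space of decorated structures onto $\RR_{>0}^\Delta$. Multiplying them all by one constant changes only the decoration \cite{Penner}.
\item[(2)] Any two ideal triangulations are joined by finitely many flips, a flip being the exchange of the diagonals of a quadrilateral \cite{Hatcher,Penner}.
\item[(3)] $\mathcal M(S)$ acts properly discontinuously on the Teichm\"uller space $\mathcal T(S)$. It acts cocompactly on the set of structures whose simple closed geodesics all have length at least a given $\varepsilon>0$ \cite{Mumford,Bers}.
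\end{itemize}

\subsection{Counting closed geodesics}

\begin{lem}\label{lem:count}
Given $\varepsilon,L>0$, there is a constant $A$ with the following property. If a finite volume hyperbolic $3$-manifold $M=\HH^3/G$ has no closed geodesic of length $\le\varepsilon$, then $G$ has at most $A\,\vol(M)$ conjugacy classes of loxodromic elements of translation length $\le L$.
\end{lem}

\begin{proof}
Take $r>0$ with $2r$ less than both $\varepsilon$ and the Margulis constant, and let $V(R)$ be the volume of an $R$-ball in $\HH^3$. The set where the injectivity radius is less than $r$ consists of cusp neighborhoods, so every closed geodesic meets its complement. A maximal $2r$-separated subset of that complement has at most $\vol(M)/V(r)$ points. Each class in question is represented by a loop of length $\le L+4r$ at one of these points. By packing $r$-balls in $\HH^3$, each point carries at most $V(L+5r)/V(r)$ based homotopy classes of such loops.
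\end{proof}

\section{Linear inequalities for entropy and volume}

\begin{thm}\label{thm:main}
{\rm (1)} Every pseudo-Anosov $\phi$ on $\Sigma$ satisfies
\[
 \vol(\phi)\le c_0\,|\chi(\Sigma)|\,\ent(\phi),\qquad c_0=\tfrac34\pi\sqrt{3e}=6.7285\ldots
\]
{\rm (2)} For each $\varepsilon>0$ there is $C=C(\varepsilon,\Sigma)>1$ such that $\ent(\phi)\le C\,\vol(\phi)$ whenever $\phi$ is pseudo-Anosov on $\Sigma$ and $\TT(\phi)$ has no closed geodesic of length $\le\varepsilon$.
\end{thm}

\subsection{Entropy bounds volume}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (1)}]
Choose smooth compactly supported functions $k$ on $[0,\infty)$ and $\eta$ on $\RR$, with $k$ constant near $0$. Normalize them by $\int_{\HH^2}k(r)^2=1$ and $\int_\RR\eta^2=1$, where $r$ is the distance to a fixed point. Put $E=\int_{\HH^2}k'(r)^2$.

\medskip\noindent{\it The map.}
Let $J:\widetilde\Sigma\times\RR\to\HH^3$ lift the identification of $\TT(\phi)$ with $\HH^3/G$. Put $\delta=h/n$ for a large integer $n$, and let $Y=\widetilde\Sigma\times\delta\ZZ$. On the sheet $\widetilde\Sigma\times\{s\}$ let $d_s$ be the distance of $\sigma_s$, and let $m$ be $\delta$ times its area. The group $G$ permutes the sheets isometrically. For $(q,t)\in\widetilde\Sigma\times\RR$ define
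\[
 f_{q,t}(q',s)=\eta(t-s)\,k(d_s(q,q')),\qquad F(q,t)=\bary(f_{q,t}).
\]
Below, $\sum$ denotes a sum over $s\in\delta\ZZ$; it has finitely many nonzero terms. We have $\|f\|^2=\delta\sum\eta(t-s)^2$, which is positive for large $n$. The map $F$ is continuous and $G$-equivariant. The geodesic homotopy from $J$ to $F$ shows that the induced self-map of $\TT(\phi)$ is homotopic to the identity.

This homotopy is proper. Indeed, fix a compact interval $T$ containing $[0,h]$ and every $s$ with $\eta(t-s)\ne0$ for some $t\in[0,h]$. Let $W_q$ be the union of $\{q\}\times T$ with the balls of radius $\max\mathrm{supp}\,k$ about $q$ in the finitely many sheets with $s\in T$. This set is connected, and for $t\in[0,h]$ it contains $(q,t)$ and the support of $f_{q,t}$. The metrics $\sigma_s$ are complete. So as the image of $q$ in $\Sigma$ tends to a puncture, the image of $W_q$ leaves every compact subset of $\TT(\phi)$. Thus $J(W_q)$ eventually lies in a single horoball over any prescribed cusp neighborhood. By convexity, so does the segment from $J(q,t)$ to $F(q,t)$.

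Our self-map therefore has degree one and is onto. The map $F$ is smooth where $q$ is not singular. It is also smooth along each of the countably many lines $\{q\}\times\RR$ with $q$ singular, so these lines have images of measure zero. Hence
\begin{equation}\label{eq:onto}
 \vol(\phi)\le\int_0^h\!\!\int_\Sigma|\det dF|\,dx\,dy\,dt.
\end{equation}

\medskip\noindent{\it The estimate.}
By rotational symmetry, the derivative of $k(d_s(q,\cdot))$ as $q$ moves at unit $\sigma_s$-speed has square integral $E/2$ over $(\widetilde\Sigma,\sigma_s)$. Therefore
\begin{gather*}
 \|\partial_xf\|^2=\frac E2\,\delta\sum\eta(t-s)^2e^{2s}\rho_s^2,\qquad
 \|\partial_yf\|^2=\frac E2\,\delta\sum\eta(t-s)^2e^{-2s}\rho_s^2,\\
 \|\partial_tf\|^2=\delta\sum\eta'(t-s)^2.
\end{gather*}
Now use $2\|\partial_xf\|\,\|\partial_yf\|\le e^{-2t}\|\partial_xf\|^2+e^{2t}\|\partial_yf\|^2$ and (\ref{eq:GB}) to get
\[
 \int_\Sigma\|\partial_xf\|\,\|\partial_yf\|\,dx\,dy\le\pi E\,|\chi(\Sigma)|\;\delta\sum\eta(t-s)^2\cosh2(t-s).
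\]
The norms $\|f\|$ and $\|\partial_tf\|$ depend only on $t$. Insert Lemma \ref{lem:bar} in (\ref{eq:onto}) and let $n\to\infty$. The Riemann sums converge uniformly in $t$, and we obtain
\begin{equation}\label{eq:final}
 \vol(\phi)\le3\sqrt3\,\pi E\,\Bigl(\int\eta'(u)^2du\Bigr)^{1/2}\Bigl(\int\eta(u)^2\cosh2u\,du\Bigr)\,|\chi(\Sigma)|\,h.
\end{equation}
Any choice of $k$ and $\eta$ now gives a linear inequality. To get $c_0$, let $k$ approximate a multiple of $e^{-\alpha r}$, which is square integrable on $\HH^2$ for $\alpha>1/2$ and has $E=\alpha^2$. Let $\eta$ approximate $(2/\pi)^{1/4}e^{-u^2}$, for which the two integrals in (\ref{eq:final}) are $1$ and $\sqrt e$. Finally let $\alpha\to1/2$.
\end{proof}

\subsection{Volume bounds entropy in bounded geometry}

If $\Sigma$ has punctures, put $S=\Sigma$ and $\hat\phi=\phi$. If $\Sigma$ is closed, choose a representative of $\phi$ fixing a point $o$, put $S=\Sigma\setminus\{o\}$, and let $\hat\phi\in\mathcal M(S)$ be the class of that representative. Curves in $S$ are also regarded as curves in $\Sigma$, and $\pi_1(S)$ acts on $\HH^3$ through $\Gamma$. In both cases an essential nonperipheral simple closed curve in $S$ remains essential and nonperipheral in $\Sigma$.

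\begin{lem}\label{lem:path}
There is a path in $\mathcal T(S)$ from some $X_0$ to $\hat\phi X_0$ such that, for every $X$ on the path, each closed geodesic $\gamma$ of $X$ has length $\ell_X(\gamma)\ge\ell(\gamma)$.
\end{lem}

\begin{proof}
We first attach a null vector $v(a)\in\RR^{3,1}$, $\Gamma$-equivariantly, to each lift $a$ of a puncture of $S$ to $\widetilde\Sigma$. If $\Sigma$ is punctured, these lifts are the cusps of $\widetilde\Sigma$, and we take a $G$-invariant family of horoballs at the corresponding parabolic fixed points.

If $\Sigma$ is closed, fix a lift $\tilde o$ of $o$. Let $\tau\in G$ correspond to the lift of our representative that fixes $\tilde o$. Take a null eigenvector $v(\tilde o)$ of the loxodromic element $\tau$, and set $v(\gamma\tilde o)=\gamma v(\tilde o)$ for $\gamma\in\Gamma$. The stabilizer in $G$ of the line through $v(\tilde o)$ is infinite cyclic and contains $\tau$. Since $\tau$ generates $G/\Gamma$, this stabilizer meets $\Gamma$ trivially. Note also that $v(\tau\gamma\tau^{-1}\tilde o)$ is a fixed multiple of $\tau v(\gamma\tilde o)$.

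In both cases distinct lifts have nonproportional vectors. An essential simple arc $e$ of $S$ lifts to an arc in $\widetilde\Sigma$ with distinct ends $a,b$, so it has a positive lambda length $\Lambda(e)=\sqrt{-\langle v(a),v(b)\rangle}$. Moreover $\Lambda(\hat\phi e)=c\,\Lambda(e)$ for a constant $c$ independent of $e$. For an ideal triangulation $\Delta$ let $X(\Delta)$ be the structure with lambda lengths $\Lambda$ on $\Delta$. Then $X(\hat\phi\Delta)=\hat\phi X(\Delta)$ in $\mathcal T(S)$. So it suffices to join $X(\Delta)$ to $X(\Delta')$ by a suitable path when $\Delta'$ arises from $\Delta$ by flipping $e$ to $e'$.

Keep the lambda lengths on $\Delta\setminus\{e\}$ fixed and vary that of $e$. By the equality case of (\ref{eq:ptolemy}), the product $\Pi=\Lambda_X(e)\Lambda_X(e')$ stays constant, and by the inequality, $\Pi\ge\Lambda(e)\Lambda(e')$. Increase $\Lambda_X(e)$ from $\Lambda(e)$ to $\Pi/\Lambda(e')$. This is a path from $X(\Delta)$ to $X(\Delta')$ along which
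\begin{equation}\label{eq:dom}
 \Lambda_X=\Lambda\ \text{ on }\Delta\setminus\{e\},\qquad\Lambda_X\ge\Lambda\ \text{ on }\{e,e'\}.
\end{equation}

Let $X$ satisfy (\ref{eq:dom}). Each cusp $a$ of its universal cover $\HH^2$ has a decorating vector $u(a)\in\RR^{2,1}$, and it also has a vector $v(a)$ through the map $\widetilde S\to\widetilde\Sigma$. The lifts of $\Delta\setminus\{e\}$ cut $\HH^2$ into ideal triangles and quadrilaterals. Map the sides of these polygons to $\RR^{3,1}$ by
\[
 z=\alpha u(a)+\beta u(b)\ \longmapsto\ z^*=\alpha v(a)+\beta v(b)\qquad(\alpha,\beta>0),
\]
where $a,b$ are the ends of the side. This map is equivariant, and $z^*\in\HH^3$ by the equalities in (\ref{eq:dom}). If $z_1,z_2$ lie on sides of one polygon, expanding the inner products and using (\ref{eq:dom}) gives $-\langle z_1^*,z_2^*\rangle\le-\langle z_1,z_2\rangle$. That is, $d(z_1^*,z_2^*)\le d(z_1,z_2)$. Sum this over the successive points at which the axis of $\gamma$ crosses sides, from one such point $z$ to $\gamma z$. We get $\ell(\gamma)\le d(z^*,\gamma z^*)\le\ell_X(\gamma)$.
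\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (2)}]
We begin with choices that depend only on $\Sigma$ and $\varepsilon$. By fact (3) of Section \ref{sub:lambda}, there is a relatively compact open set $U\subset\mathcal T(S)$ whose translates cover all structures with no simple closed geodesic shorter than $\varepsilon$. Fix a finite set $\mathcal C$ of essential nonperipheral simple closed curves in $S$ that fills $\Sigma$. Let $L$ bound their lengths on $U$. For a measured foliation $\FF$ on $\Sigma$ put
\[
 |\FF|=\max_{\gamma\in\mathcal C}\,i(\gamma,\FF).
\]
This function is continuous, homogeneous, and positive on nonzero foliations. The space of projective measured foliations is compact, and only finitely many $\psi\in\mathcal M(S)$ have $\psi U\cap U\ne\emptyset$. So there is $D>1$ with $|\psi\FF|\le D|\FF|$ for all these $\psi$ and all $\FF$. Here $\mathcal M(S)$ acts through $\mathcal M(\Sigma)$.

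Now let $\phi$ be as in the statement, and let $\FF$ be its invariant foliation with $\phi^{-1}\FF=\lambda\FF$. Every simple closed geodesic on a surface in the path of Lemma \ref{lem:path} is longer than $\varepsilon$. So the translates of $U$ cover the path. By connectedness there is a chain $\psi_0U,\dots,\psi_nU$ of translates meeting the path, each overlapping the next, with $\psi_n=\hat\phi\psi_0$. The numbers $\mu_j=\log|\psi_j^{-1}\FF|$ satisfy
\[
 \mu_{j+1}\le\mu_j+\log D,\qquad\mu_n=\mu_0+h.
\]
Consequently the intervals $[\mu_j,\mu_j+\log D]$ cover $[\mu_0,\mu_0+h]$, and their images cover the circle $\RR/h\ZZ$.

We count these images. We have $\mu_j=\log i(\gamma_j,\FF)$ for some curve $\gamma_j\in\psi_j\mathcal C$. Since $\psi_jU$ meets the path, $\ell(\gamma_j)\le L$. If $\gamma_j$ and $\gamma_{j'}$ are conjugate in $G$, then as curves in $\Sigma$ they differ by a power of $\phi$, and so $\mu_j\equiv\mu_{j'}$ modulo $h$. By Lemma \ref{lem:count} there are thus at most $A\,\vol(\phi)$ distinct images. Each has length at most $\log D$, whence
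\[
 \ent(\phi)=h\le(A\log D)\,\vol(\phi).\qedhere
\]
\end{proof}

\subsection{Failure in unbounded geometry}

The dependence on $\varepsilon$ cannot be removed. This is \cite[Theorem 3.3]{KKT}, and examples of this kind go back to Long and Morton \cite{LM}.

\begin{thm}\label{thm:unbounded}
There are pseudo-Anosov classes $\phi_k$ on $\Sigma$ such that $\ent(\phi_k)\to\infty$ while $\vol(\phi_k)$ is bounded.
\end{thm}

\begin{proof}
Take simple closed curves $a,b$ that fill $\Sigma$, and put $\nu=i(a,b)$. Thurston's construction \cite{Thurston88} represents the Dehn twists $t_a,t_b$ by
$\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-\nu&1\end{smallmatrix}\right)$.
It says that a word in them whose matrix has trace greater than $2$ is pseudo-Anosov, with dilatation the larger eigenvalue. For $\phi_k=t_a^kt_b^{-1}$ with $k\ge1$ the trace is $2+k\nu^2$, so $\ent(\phi_k)\to\infty$.

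Remove from $\TT(\phi_k)$ its cusp neighborhoods and a tubular neighborhood of a copy of $a$ in a fiber. The resulting compact manifold $W$ does not depend on $k$. A hyperbolic manifold obtained by Dehn filling some boundary tori of $W$ and deleting the others has volume at most $v_3\|[W,\partial W]\|$ \cite[Section 6.5]{Thurston}. Here $v_3$ is the volume of the regular ideal tetrahedron and $\|\cdot\|$ is the Gromov norm.
\end{proof}

\section{A lower bound for the punctured torus}

Since $|\chi(\Sigma_{1,1})|=1$, Theorem \ref{thm:main} (1) contains \cite[Theorem 5.2]{KKT}, which was proved there by a separate argument. Let $v_8=3.6638\ldots$ be the volume of the regular ideal octahedron.

\begin{cor}\label{cor:torus}
Every pseudo-Anosov $\phi$ on $\Sigma_{1,1}$ satisfies
\[
 \frac{\ent(\phi)}{\vol(\phi)}\ge\frac{4}{3\pi\sqrt{3e}}=0.1486\ldots>\frac{\log\frac{3+\sqrt5}{2}}{2v_8}=0.1313\ldots
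\]
\end{cor}

The infimum of this ratio is conjectured in \cite{KKT} to be $0.4741\ldots$, the value for the figure eight knot complement, and that is verified there by computer for classes of block length one. Our estimate does not reach this value.

\end{document}
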